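\documentclass[onecolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{Sign of the Thermodynamic Curvature of Ideal Quantum Gases:\\
Arbitrary Spectra and Relativistic Antiparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sign of the thermodynamic curvature $R$ of ideal quantum gases without specifying the density of states. The curvature of the Fisher-Rao metric is written as an integral over triples of energy levels, and the integrand is shown to have a fixed sign. This proves that $R>0$ for bosons and $R<0$ for fermions, at every temperature and allowed chemical potential, for every spectrum with at least three levels. Relativistic gases of any mass in any spatial dimension $D$ are special cases. For Haldane statistics with parameter $\alpha>0$, the sign is universal exactly when $1/2\le\alpha\le2$. We also obtain the leading behavior of the bosonic curvature as $\mu\to mc^2$, where it diverges only for $2\le D\le6$. When antiparticles are included, the fermionic rule survives but the bosonic rule fails: $R$ is negative at $\mu=0$ and, for $D\le6$, changes sign on every isotherm. For $D\ge3$ and low temperature there is exactly one zero with $\mu>0$, and it tends to $mc^2/3$ as $T\to0$.
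\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Maxwell-Boltzmann (MB), Bose-Einstein (BE) and Fermi-Dirac (FD) distributions fix the occupation of a level of given energy. Everything else that distinguishes one ideal gas from another, such as its mass, dimension or confinement, enters through the density of states \cite{pathria}. A quantity that measures exchange effects should therefore have some property that holds for all densities of states.

Thermodynamic geometry supplies a candidate. Following Weinhold and Ruppeiner, one places a Riemannian metric on the space of equilibrium states and studies its scalar curvature $R$ \cite{weinhold,rupp79,rupp95}. The classical ideal gas is flat, while Janyszek and Mruga{\l}a found $R>0$ for the non-relativistic Bose gas and $R<0$ for the Fermi gas \cite{jm}. These signs are usually read as statistical attraction and repulsion.

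The evidence for this rule has been gathered one model at a time. Pessoa and Cafaro expressed $R$ through polylogarithms for power-law densities of states and plotted the result \cite{pc}. Mohammadzadeh, Ebadi, Yahyayi and Naghizadeh Ardabili treated the full relativistic dispersion relation, without antiparticles, in two and three dimensions \cite{source}. Their plotted isotherms show the usual signs and a bosonic singularity at $\mu=mc^2$. Intermediate statistics were studied in Refs.~\cite{ooh,mm}. Most recently, Zaldivar, Idrissov and Quevedo reduced the non-relativistic curvature to the derivative of one response function and related its dilute limit to the second virial coefficient \cite{ziq}. We know of no earlier proof of the sign rule for the relativistic gas or for a general spectrum.

A relativistic gas in full equilibrium also contains antiparticles, which strongly affect Bose-Einstein condensation \cite{hw,grether}. They are included in geometric studies of hadronic matter, where lines of vanishing curvature are used to locate the crossover \cite{cil,oktk}. It is thus useful to know whether the rule holds even for a single free species together with its antiparticle.

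We have two aims. The first is to prove the sign rule for an arbitrary spectrum. The tools, Andr\'eief's identity \cite{andreief} and the idea of a Chebyshev system \cite{ks}, are classical; the new observation is that the BE and FD distributions each generate such a system. The second is to find how the rule is changed by antiparticles. All results are analytical.

Section \ref{s2} specifies the spectra and the partition functions, and Sec.~\ref{s3} represents the curvature by triples of levels. The sign rule is proved in Sec.~\ref{s4}. Section \ref{s5} treats the bosonic threshold, Sec.~\ref{s6} treats antiparticles, and Sec.~\ref{s7} concludes.

\section{Density of states}\label{s2}

The mean occupation of a level of energy $\epsilon$ is
\begin{equation}
n(x)=\frac{1}{e^{x}+a},\qquad x=\beta\epsilon+\gamma ,
\end{equation}
with $\beta=1/k_BT$ and $\gamma=-\beta\mu$. The values $a=-1,0,1$ give BE, MB and FD statistics.

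We allow the density of states to be any positive measure $\Omega(d\epsilon)$, discrete or continuous, with three properties:
\begin{enumerate}
\item[(i)] it does not depend on $\beta$ or $\mu$;
\item[(ii)] its support is bounded below, and $\int e^{-\beta\epsilon}\Omega(d\epsilon)<\infty$ for all $\beta>0$;
\item[(iii)] its support contains at least three points.
\end{enumerate}
Such a spectrum is called admissible. For bosons $\mu$ lies strictly below the spectrum, so that $x>0$. Otherwise $\mu$ is arbitrary.

The principal example is $\epsilon=\sqrt{p^2c^2+m^2c^4}$ in $D$ dimensions. For $\epsilon>mc^2$ its density is \cite{source}
\begin{equation}\label{dos}
\Omega(\epsilon)=C_D\,\epsilon\,(\epsilon^2-m^2c^4)^{s-1},\qquad
s=\frac D2,\qquad
C_D=\frac{2\pi^{s}V}{\Gamma(s)(2\pi\hbar c)^D}.
\end{equation}
For this example we write $b=\beta mc^2$ and $\nu=\beta\mu$.

\subsection{Thermodynamic Quantities}

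The grand partition function is given by
\begin{equation}\label{Z}
\ln\mathcal Z=\int f(\beta\epsilon+\gamma)\,\Omega(d\epsilon),\qquad
f(x)=\int_x^\infty n(t)\,dt .
\end{equation}
Its second and third derivatives involve
\begin{equation}\label{wh}
w=-n'=n(1-an),\qquad h=-\frac{w'}{w}=1-2an .
\end{equation}
For MB statistics $h=1$. In the quantum cases,
\begin{equation}\label{explicit}
\text{FD:}\quad w=\frac{1}{4\cosh^2(x/2)},\ \ h=\tanh\frac x2;\qquad
\text{BE:}\quad w=\frac{1}{4\sinh^2(x/2)},\ \ h=\coth\frac x2 .
\end{equation}
Condition (ii) and the exponential decay of $w$ justify differentiation under the integral.

If antiparticles are present, the energies are positive, $\mu$ is conjugate to the net charge, and Eq.~(\ref{Z}) is replaced by \cite{hw}
\begin{equation}\label{Zpair}
\ln\mathcal Z=\int\big[f(\beta\epsilon+\gamma)+f(\beta\epsilon-\gamma)\big]\,\Omega(d\epsilon).
\end{equation}
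For relativistic bosons this requires $|\mu|<mc^2$. Both functions $w$ in Eq.~(\ref{explicit}) are even. Hence an antiparticle of energy $\epsilon$ makes the same contribution to the second derivatives of $\ln\mathcal Z$ as a particle of energy $-\epsilon$. For $a=\pm1$ we can therefore include antiparticles by extending $\Omega$ evenly to negative energies and using Eq.~(\ref{explicit}) for both signs of $x$.

\section{Thermodynamic geometry}\label{s3}

At fixed volume the Fisher-Rao metric is $g_{ij}=\partial_i\partial_j\ln\mathcal Z$ in the coordinates $(\beta,\gamma)$. In the convention of Refs.~\cite{pc,source}, its scalar curvature is
\begin{equation}\label{Rdef}
R=-\frac{1}{2(\det g)^2}
\begin{vmatrix}
g_{\beta\beta}&g_{\beta\gamma}&g_{\gamma\gamma}\\
g_{\beta\beta,\beta}&g_{\beta\gamma,\beta}&g_{\gamma\gamma,\beta}\\
g_{\beta\beta,\gamma}&g_{\beta\gamma,\gamma}&g_{\gamma\gamma,\gamma}
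\end{vmatrix}.
\end{equation}
The same formula holds after any linear change of coordinates, because the metric remains a Hessian.

Fix a state $(\beta_0,\gamma_0)$ and any constant $y_0$. Define $(u,v)$ by $\beta=\beta_0u$ and $\gamma=v-y_0u$. Then $x=uy+v$, where $y=\beta_0\epsilon-y_0$. At the chosen state we introduce the positive measure $d\sigma=w\,\Omega(d\epsilon)$ and the moments
\begin{equation}
A_k=\int y^k\,d\sigma,\qquad B_k=\int y^k h\,d\sigma .
\end{equation}
The metric elements $g_{uu},g_{uv},g_{vv}$ equal $A_2,A_1,A_0$. A third derivative of $\ln\mathcal Z$ with $k$ indices $u$ equals $-B_k$. Reversing the columns in Eq.~(\ref{Rdef}) and exchanging the last two rows gives
\begin{equation}\label{RQ}
R=\frac{Q}{2G^2},\qquad G=A_0A_2-A_1^2,\qquad
Q=-\begin{vmatrix}A_0&A_1&A_2\\B_0&B_1&B_2\\B_1&B_2&B_3\end{vmatrix}.
\end{equation}
Here $G>0$ by the Cauchy-Schwarz inequality, and neither $G$ nor $Q$ depends on $y_0$. In expanded form,
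\begin{equation}\label{Qexp}
Q=B_0(A_1B_3-A_2B_2)+B_1(A_2B_1-A_0B_3)+B_2(A_0B_2-A_1B_1).
\end{equation}

The entries of the determinant in Eq.~(\ref{RQ}) are the integrals of $1,h,yh$ against $1,y,y^2$. Andr\'eief's identity \cite{andreief} states that, for square-integrable functions $\phi_j$ and $\chi_k$ with $j,k=1,2,3$,
\begin{equation}
\det\Big[\int\phi_j\chi_k\,d\sigma\Big]
=\int_{x_1<x_2<x_3}\det[\phi_j(x_i)]\,\det[\chi_k(x_i)]\,d\sigma_1d\sigma_2d\sigma_3 .
\end{equation}
At the chosen state $y-x$ is constant, so $y$ may be replaced by $x$ in both determinants on the right. Writing $h_i=h(x_i)$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$, we obtain
\begin{equation}\label{triple}
Q=-\int_{x_1<x_2<x_3}\Delta(x)\,J\,d\sigma_1d\sigma_2d\sigma_3,\qquad
J=\begin{vmatrix}1&h_1&x_1h_1\\1&h_2&x_2h_2\\1&h_3&x_3h_3\end{vmatrix}.
\end{equation}
The spectrum now appears only in a positive weight, while the function $J$ depends only on the statistics. The derivation used just the definitions $w=-n'>0$ and $h=-w'/w$, so it also applies to other occupation laws.

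\section{Statistical Behavior for an Arbitrary Spectrum}\label{s4}

Suppose that $h'$ does not vanish on $[x_1,x_3]$. We may then use $h$ as the variable and write $xh=F(h)$. Differentiation gives $dF/dh=x+h/h'$ and
\begin{equation}
\frac{d^2F}{dh^2}=\frac{W}{h'^3},\qquad W=2h'^2-hh'' .
\end{equation}
The determinant $J$ equals $\prod_{i<j}(h_j-h_i)$ times the second divided difference of $F$ at $h_1,h_2,h_3$. By the mean value theorem for divided differences, there is a point $\xi\in(x_1,x_3)$ such that
\begin{equation}\label{JW}
J=\frac{W(\xi)}{2h'(\xi)^3}\prod_{i<j}(h_j-h_i).
\end{equation}
The product has the sign of $h'^3$. Therefore $J$ has the sign of $W(\xi)$.

\subsection{Bose-Einstein and Fermi-Dirac statistics}

For $a=\pm1$, Eq.~(\ref{wh}) gives $h'=2aw$, $h''=-2awh$ and $h^2+4aw=1$. It follows that
\begin{equation}
W=2aw\,(4aw+h^2)=2aw .
\end{equation}
The derivative $h'$ is finite and nonzero for all real $x$ in the FD case and for all $x>0$ in the BE case. Since $h_j-h_i=2a(n_i-n_j)$, Eqs.~(\ref{RQ}), (\ref{triple}) and (\ref{JW}) yield
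\begin{equation}\label{main}
R=-\frac{a}{2G^2}\int_{x_1<x_2<x_3}
\frac{\prod_{i<j}(x_j-x_i)(n_i-n_j)}{w(\xi)^2}\,d\sigma_1d\sigma_2d\sigma_3 ,
\end{equation}
where $\xi$ depends on the triple. The integrand is positive because $n$ is strictly decreasing. The ordered triples have positive measure by condition (iii). For $a=0$ the first two columns of $J$ coincide and $Q=0$. We have proved the following.

\result{1}{For the ideal gas (\ref{Z}) with any admissible spectrum, at every temperature and every allowed chemical potential, $R>0$ for bosons, $R=0$ for classical particles, and $R<0$ for fermions.}

Condition (iii) cannot be weakened, since Eq.~(\ref{triple}) gives $R=0$ for two levels. Applied to Eq.~(\ref{dos}), Result 1 proves the signs reported in Ref.~\cite{source} and extends them to all $D\ge1$ and $m\ge0$. It equally covers traps, lattice bands, Landau levels in a fixed field, and finite systems in which the ground state is counted separately.

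\subsection{Exclusion statistics}

The same argument decides which Haldane statistics \cite{haldane} have a universal sign. For exclusion parameter $\alpha>0$, Wu's distribution \cite{wu} is $n=1/(\omega+\alpha)$, where $\omega^\alpha(1+\omega)^{1-\alpha}=e^x$. As $x$ runs over the real line, $n$ decreases from $1/\alpha$ to $0$. Differentiation gives
\begin{equation}
w=n(1-\alpha n)\big[1+(1-\alpha)n\big],\qquad h=\frac{dw}{dn}.
\end{equation}
Put $\lambda=-dh/dn=2(2\alpha-1)+6\alpha(1-\alpha)n$. Then $h'=\lambda w$ and $h''=-w[6\alpha(1-\alpha)w+\lambda h]$. Using the identity $\lambda^2+12\alpha(1-\alpha)h=4(\alpha^2-\alpha+1)$, we find
\begin{equation}\label{WH}
\frac Ww=\Big[\tfrac32\lambda^2+2(\alpha^2-\alpha+1)\Big]w+\lambda h^2 .
\end{equation}

The function $\lambda$ is linear in $n$. It equals $4\alpha-2$ at $n=0$ and $4-2\alpha$ at $n=1/\alpha$. For $1/2\le\alpha\le2$ it is therefore positive between these endpoints. Then $h'>0$ and $W>0$, so $J>0$ for every ordered triple.

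For any other $\alpha>0$ the endpoint values of $\lambda$ have opposite signs. At the endpoints $w=0$, while $h$ equals $1$ and $-1/\alpha$ respectively. By Eq.~(\ref{WH}), $W$ takes both signs, at points where $h'\neq0$. Three sufficiently close levels can be moved to either point by changing $\mu$. Equations (\ref{triple}) and (\ref{JW}) then give both signs of $R$.

\result{2}{For Haldane statistics with $1/2\le\alpha\le2$, $R<0$ in every state of every admissible spectrum. For every other $\alpha>0$ there is a three-level gas whose curvature takes both signs.}

The value $\alpha=1/2$ is known as the point where the dilute non-relativistic curvature changes sign \cite{mm,ziq}. Result 2 holds at all densities, and it includes $\alpha=1/2$ itself, where the second virial coefficient vanishes.

\section{Relativistic Statistical Behavior near the Threshold}\label{s5}

We now take bosons with the density of states (\ref{dos}) and $m>0$, with or without antiparticles. We fix $T$, let $\delta=b-\nu\to0^+$, and choose $y=x$.

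In terms of $t=x-\delta$, the particle density of states is $Kt^{s-1}[1+O(t)]$, where $K=C_D\beta^{-D}b(2b)^{s-1}$. For small $x$ we have $w\simeq x^{-2}$ and $wh\simeq2x^{-3}$. Here and below, $\simeq$ means that the ratio tends to one. Antiparticles have $x\le-b-\nu$ and contribute bounded terms. The divergent moments are thus $A_k\simeq KI_{2-k}$ and $B_k\simeq2KI_{3-k}$, with
\begin{equation}\label{I}
I_j=\int_0^1\frac{t^{s-1}dt}{(t+\delta)^j}\simeq
\begin{cases}
\Gamma(s)\Gamma(j-s)\,\delta^{s-j}/\Gamma(j),& j>s,\\
\ln(1/\delta),& j=s .
\end{cases}
\end{equation}
Moments with $j<s$, which always include $A_2$ and $B_3$, have finite limits by dominated convergence.

The amplitudes will contain two constants evaluated at $\delta=0$:
\begin{equation}
P=B_3-2A_2,\qquad L=A_1B_3-A_2B_2\quad(\text{the latter for }D\ge3).
\end{equation}
Both are positive. Indeed, the even function $\kappa(x)=x\coth(x/2)$ increases strictly with $|x|$ from $\kappa(0)=2$. Hence $P=\int x^2(\kappa-2)\,d\sigma>0$.

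To treat $L$, let $\rho_\pm(t)$ be the density of states at $x=\pm t$, for $t>0$. Let brackets denote averages with the probability weight $t^2w(t)(\rho_++\rho_-)\,dt/A_2$, and put
\begin{equation}
r(t)=\frac1t\,\frac{1-\rho_-/\rho_+}{1+\rho_-/\rho_+}.
\end{equation}
Then $A_1=A_2\langle r\rangle$, $B_2=A_2\langle r\kappa\rangle$ and $B_3=A_2\langle\kappa\rangle$, so that $L=-A_2^2\Cov(r,\kappa)$. Without antiparticles, $r=1/t$. With antiparticles, $\rho_\pm(t)=\rho(t\pm b)$, where $\rho(E)\propto E(E^2-b^2)^{s-1}$ for $E>b$ and $\rho=0$ otherwise. Since $\rho$ is increasing and log-concave on $E>b$, the ratio $\rho_-/\rho_+$ is nondecreasing and less than one. In both cases $r$ is strictly decreasing. Its covariance with the increasing function $\kappa$ is negative, so $L>0$.

We can now read off the leading terms of Eq.~(\ref{Qexp}). For $D=1,2$ we have $B_1\simeq2A_0$ and $B_2\simeq2A_1$, and the last term is of lower order. Thus $Q\simeq P(B_0A_1-2A_0^2)$, where $B_0A_1\simeq3A_0^2$ for $D=1$ and $B_0A_1\simeq A_0^2\ln(1/\delta)$ for $D=2$.

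For $D=3,4,5,6$ the moment $B_0$ grows as $\delta^{-3/2}$, $\delta^{-1}$, $\delta^{-1/2}$ and $\ln(1/\delta)$. The terms without $B_0$ are $O(\delta^{-1})$, $O(\ln^2\delta)$, $O(1)$ and $O(1)$, so $Q\simeq LB_0$. For $D\ge7$ all the moments converge. Finally, $G\simeq A_0A_2$ for $D\le4$, and $G$ has a positive limit for $D\ge5$. With $A_2$ and $G$ evaluated at $\delta=0$, we find
\begin{equation}\label{thr}
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cccccc}
D&1&2&3&4&5&6\\ \hline
R\simeq\ &\ \dfrac{P}{2A_2^2}\ &\ \dfrac{P\ln(1/\delta)}{2A_2^2}\ &
\ \dfrac{L}{2\pi KA_2^2\sqrt\delta}\ &\ \dfrac{L}{2KA_2^2\,\delta\ln^2\delta}\ &
\ \dfrac{3\pi KL}{8G^2\sqrt\delta}\ &\ \dfrac{KL\ln(1/\delta)}{G^2}
\end{array}
\end{equation}

\result{3}{For massive relativistic bosons, with or without antiparticles, $R\to+\infty$ as $\mu\to mc^2$ if $2\le D\le6$. The limit is finite and positive for $D=1$, and finite for $D\ge7$.}

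For the non-relativistic gas, the $D=3$ amplitude and the persistence of the divergence up to $D=6$ were given in Ref.~\cite{ziq}. That amplitude provides a check. For the density $Kx^{1/2}$ one has $B_2=\frac52A_1$, $B_3=\frac72A_2$ and $A_1/A_2=2\zeta(3/2)/[5\zeta(5/2)]$, and the particle number is $N=\frac12\sqrt\pi K\zeta(3/2)$. Equation (\ref{thr}) then gives $NR\simeq\zeta(3/2)^2/[10\,\zeta(5/2)\sqrt{\pi\delta}]$, which is Eq.~(28) of that paper.

\section{Antiparticles in the Relativistic Regime}\label{s6}

In this section the partition function is Eq.~(\ref{Zpair}). The curvature is even in $\mu$, so we take $\mu\ge0$.

\subsection{Sign of the curvature}

For fermions, Eq.~(\ref{main}) was derived for all real $x$. It applies unchanged to the evenly extended spectrum and gives $R<0$.

For classical particles $\ln\mathcal Z=\varphi(\beta)\cosh\gamma$, with $\varphi=2\int e^{-\beta\epsilon}\Omega(d\epsilon)$. In Eq.~(\ref{Rdef}), subtracting $\tanh\gamma$ times the first row from the third leaves $(0,\varphi'/\cosh\gamma,0)$. The determinant is therefore
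\begin{equation}
\varphi'(\varphi\varphi'''-\varphi'\varphi'')\cosh\gamma
=\varphi^3\langle\epsilon\rangle\Cov(\epsilon,\epsilon^2)\cosh\gamma>0,
\end{equation}
where the averages use the Boltzmann weight. Hence $R<0$ here too. A nonzero curvature is also known for classical ideal mixtures \cite{rd}.

For bosons the pole of $h$ at $x=0$ separates particles from antiparticles, so Eq.~(\ref{JW}) does not apply to mixed triples. At $\mu=0$ with $y=x$, symmetry gives $A_1=B_0=B_2=0$, and the numerator factorizes, as noted in Ref.~\cite{oktk}. With averages taken in the measure $d\sigma/A_0$, we obtain
\begin{equation}\label{neutral}
Q=B_1(A_2B_1-A_0B_3)=-A_0^3\,\langle\kappa\rangle\Cov(x^2,\kappa)<0,
\end{equation}
because $x^2$ and $\kappa$ both increase strictly with $|x|$. On the other hand, Result 3 gives $R>0$ near the threshold when $D\le6$.

\result{4}{With antiparticles, and for any admissible spectrum of positive energies, $R<0$ in every state of the FD and MB gases, and $R<0$ at $\mu=0$ in the BE gas. For massive relativistic bosons with $D\le6$, the curvature changes sign in $0<\mu<mc^2$ at every temperature.}

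\subsection{Bosons at high temperature}

Let $D\ge3$ and $b\to0$ with $\mu/mc^2<1$ fixed. We choose $y=\beta\epsilon$ and drop the factor $C_D\beta^{-D}$, which cancels in $R\ln\mathcal Z$. The density of states is then at most $|y|^{D-1}$ and is supported on $|y|>b$. There we have $|x|\ge(1-\mu/mc^2)|y|$. Moreover,
\begin{equation}
|w^{(j)}(x)|\le\text{const}\times|x|^{-2-j}e^{-|x|/2},\qquad j=0,1,2 .
\end{equation}
By dominated convergence, $A_0,A_2,B_1,B_3$ and $\ln\mathcal Z$ tend to their values at $m=\mu=0$. The same bounds give $B_0=O(\ln(1/b))$ and show that $\partial_\nu A_1$ and $\partial_\nu B_2$ are bounded. Since $A_1$ and $B_2$ vanish at $\nu=0$, they are $O(b)$.

Only the middle term of Eq.~(\ref{Qexp}) survives. For the limiting density $|y|^{D-1}$, integration by parts gives $B_1=DA_0$, $B_3=(D+2)A_2$ and $A_2=D(D+1)\ln\mathcal Z$. Thus $Q\to-2DA_0^2A_2$ and $G\to A_0A_2$, so that
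\begin{equation}\label{hot}
R\,\ln\mathcal Z\to-\frac1{D+1}.
\end{equation}

For $D\ge7$ this limit is uniform in $\mu$. To see this, choose $y=x$. For $|\nu|<b\le1$ the density of states is at most $(|x|+1)[|x|(|x|+2)]^{s-1}$. When $s>3$ this bound gives dominated convergence of all the moments, including $B_0$, along any sequence of states with $b\to0$.

\result{5}{For relativistic bosons with antiparticles and $D\ge3$, Eq.~(\ref{hot}) holds as $T\to\infty$ at every fixed $|\mu|<mc^2$. For $D\ge7$ and sufficiently high $T$, the curvature is negative on the entire isotherm. The restriction $D\le6$ in Result 4 is therefore sharp.}

\subsection{Bosons at low temperature}

Let $D\ge3$ and $b\to\infty$. All constants in the estimates below depend only on $D$. We choose $y=\beta\epsilon-b$ and divide $\Omega$ by $K\Gamma(s)$, which does not change the sign of $Q$. The density of the kinetic energy $t=\beta|\epsilon|-b$ becomes
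\begin{equation}
\varrho(t)=\frac{t^{s-1}}{\Gamma(s)}\Big(1+\frac tb\Big)\Big(1+\frac t{2b}\Big)^{s-1}.
\end{equation}
Put $z_\pm=e^{\pm\nu-b}$. The expansion $w=\sum_{j\ge1}je^{-j|x|}$ gives
\begin{equation}\label{series}
\begin{aligned}
A_k&=\sum_{j\ge1}j\int_0^\infty\varrho\,e^{-jt}\big[z_+^jt^k+z_-^j(-2b-t)^k\big]dt,\\
B_k&=\sum_{j\ge1}j^2\int_0^\infty\varrho\,e^{-jt}\big[z_+^jt^k-z_-^j(-2b-t)^k\big]dt .
\end{aligned}
\end{equation}
Regarding $z_\pm$ as independent variables, we write $Q=\sum_{i+j\ge3}q_{ij}z_+^iz_-^j$. In each term of Eq.~(\ref{Qexp}) the moment indices add up to four. Hence $Q=O(b^4)$ for complex $|z_\pm|\le1/2$, and Cauchy's estimate gives $q_{ij}=O(2^{i+j}b^4)$. Charge conjugation gives $q_{ij}=q_{ji}$. Also $q_{30}=0$, because the one-component classical gas is flat.

To find $q_{40}$ and $q_{21}$, replace the second row in Eq.~(\ref{RQ}) by $d_k=B_k-A_k$. This row has no term linear in $z_+$. For both coefficients the other two rows therefore contribute only their terms linear in $z_+$. Up to relative errors $O(1/b)$, these are $z_+(1,s,s(s+1))$ and $z_+(s,s(s+1),s(s+1)(s+2))$. The relevant part of $Q$ is then
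\begin{equation}
sz_+^2\big[s(s+1)d_0-2(s+1)d_1+d_2\big].
\end{equation}
To the same accuracy, the $z_+^2$ term of $d_k$ is $2^{1-s-k}z_+^2\,\Gamma(s+k)/\Gamma(s)$ and its $z_-$ term is $-2(-2b)^kz_-$. Consequently,
\begin{equation}\label{q}
q_{40}=\frac{s^2(s+1)}{2^{s+1}}\,[1+O(1/b)],\qquad q_{21}=-8sb^2\,[1+O(1/b)].
\end{equation}

Consider first $0\le\nu\le b/2$. Here $z_-\le z_+\le e^{-b/2}$, and
\begin{equation}\label{balance}
\frac{Q}{z_+^2z_-}=q_{40}\,e^{3\nu-b}(1+\eta_1)-|q_{21}|(1+e^{-2\nu})+\eta_2 .
\end{equation}
The error $\eta_1$ collects the terms with $j=0$ and $i\ge5$, and $\eta_2$ those with $j\ge1$ and $i+j\ge4$. By the bound on $q_{ij}$, both errors and their $\nu$ derivatives are $O(b^4e^{-b/2})$. For large $b$, the right side of Eq.~(\ref{balance}) is negative at $\nu=0$ and positive at $\nu=b/2$. At any zero its derivative is $|q_{21}|[3+5e^{-2\nu}+o(1)]>0$. There is thus exactly one zero in this interval. It satisfies $e^{3\nu-b}=(|q_{21}|/q_{40})[1+O(1/b)]$.

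It remains to exclude zeros for $b/2\le\nu<b$. Let a superscript $+$ denote the contribution of particles alone. We bound $Q^+$ from below and $Q-Q^+$ from above.

Factoring $h_i$ out of each row of $J$ gives
\begin{equation}
J=h_1h_2h_3\,\Delta(x)\,\theta[x_1,x_2,x_3],\qquad \theta(x)=\tanh(x/2).
\end{equation}
The divided difference $\theta[x_1,x_2,x_3]$ is the average of $\theta''/2$ with a triangular weight on $[x_1,x_3]$ peaked at $x_2$. The function $-\theta''$ is positive for $x>0$ and exceeds a constant times $e^{-x}$ for $x\ge2$. All particle triples contribute positively to Eq.~(\ref{triple}), so we may keep only $t_1\in[0,1]$, $t_2\in[2,3]$ and $t_3\in[4,5]$. There, each of $-\theta[x_1,x_2,x_3]$, $\int h_2\,d\sigma_2$ and $\int h_3\,d\sigma_3$ is at least a constant times $z_+$. The integral $\int h_1\,d\sigma_1$ is at least a fixed fraction of $B_0^+$, since it exceeds a constant times $z_+$ while the range $t>1$ contributes $O(z_+)$. Therefore
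\begin{equation}\label{lower}
Q^+\ge\text{const}\times z_+^3B_0^+ .
\end{equation}

Next, $\int\varrho\,t^ke^{-jt}dt$ lies between two positive multiples of $j^{-s-k}$. Since $s>1$, Eq.~(\ref{series}) shows that $A_1^+,A_2^+,B_2^+,B_3^+$ are $O(z_+)$ uniformly for $z_+<1$. It also gives $z_+=O(B_0^+)$ and $A_0^+=O(B_1^+)$. The Cauchy-Schwarz inequality gives $(B_1^+)^2\le B_0^+B_2^+=O(z_+B_0^+)$. In Eq.~(\ref{Qexp}), $B_0$ multiplies only $A_1,A_2,B_2,B_3$. Every product of two particle moments that occurs is thus $O(z_+B_0^+)$, and every single particle moment is $O(B_0^+)$. An antiparticle moment of index $k$ is $O(b^kz_-)$. Using $z_-\le z_+$, we conclude that
\begin{equation}
Q-Q^+=O(b^4z_-z_+B_0^+).
\end{equation}
Relative to Eq.~(\ref{lower}), this is $O(b^4e^{b-3\nu})=O(b^4e^{-b/2})$. Hence $Q>0$ throughout $b/2\le\nu<b$ when $b$ is large.

\result{6}{For relativistic bosons with antiparticles, $D\ge3$ and sufficiently low $T$, there is a unique $\mu_0\in(0,mc^2)$ such that $R<0$ for $|\mu|<\mu_0$ and $R>0$ for $\mu_0<|\mu|<mc^2$. It is given by}
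\begin{equation}\label{mu0}
\mu_0=\frac{mc^2}{3}+\frac{k_BT}{3}\left\{
\ln\left[\frac{2^{D/2+6}}{D(D+2)}\Big(\frac{mc^2}{k_BT}\Big)^2\right]
+O\Big(\frac{k_BT}{mc^2}\Big)\right\}.
\end{equation}

The fraction $1/3$ comes from the balance between Bose exchange, of order $z_+^4$, and the presence of one antiparticle in a triple, of order $z_+^2z_-$. At $\mu_0$ the ratio of antiparticles to particles is exponentially small. They still affect the sign because the larger classical term, of order $z_+^3$, vanishes identically.

\section{Conclusion}\label{s7}

We have expressed the thermodynamic curvature of an ideal gas as an integral over triples of levels. For a single species of bosons or fermions, every triple contributes with the same sign. The rule $R>0$ for bosons and $R<0$ for fermions is therefore a consequence of the statistics alone, whatever the mass, dimension or confinement. The fermionic sign is equally universal for Haldane statistics with $1/2\le\alpha\le2$.

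For relativistic bosons the curvature diverges at $\mu=mc^2$ precisely when $2\le D\le6$, with the amplitudes of Eq.~(\ref{thr}). The massive gas condenses for all $D\ge3$ and for no smaller $D$, so a divergence is neither necessary nor sufficient for condensation.

Antiparticles preserve the fermionic sign but not the bosonic one. In three dimensions the free charged Bose gas has a zero of $R$ on every isotherm, at a point where $\ln\mathcal Z$ is analytic. A negative curvature thus need not indicate repulsion, and a vanishing curvature need not indicate a transition. We have proved that this zero is unique only at low temperature. Its uniqueness at all temperatures remains open, and the condensed phase has not been considered.

\end{document}
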